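\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Code}{\mathtt{Code}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Stembridge codes for simple generalized permutohedra]{Stembridge codes and permutation bases for simple generalized permutohedra}
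\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao gave explicit bases, permuted by the symmetric group, for the cohomology of the permutahedral and stellahedral varieties. We extend this to the toric variety of every simple generalized permutohedron. For any group of coordinate permutations that preserves the normal fan, we construct a permutation basis of each integral cohomology group. The basis is indexed by codes that record how the polytope changes when its facets move inward at the same speed. For the permutohedron and the stellohedron it is Liao's basis. In the last part of the paper we show that the statement fails for other smooth symmetric polytopes, for smooth non-projective coarsenings of the braid fan, and for the intersection cohomology of non-simple generalized permutohedra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
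\tableofcontents

\section{Introduction}

A polytope $P\subset\R^n$ is a \emph{generalized permutohedron} if each of its edges is parallel to some $e_i-e_j$, or equivalently, if its normal fan coarsens the braid fan. When $P$ is simple, this fan defines a smooth projective toric variety $X_P$, whose even Betti numbers form the $h$-vector of $P$. The class contains the permutohedron, the stellohedron and all other nestohedra, the zonotopes of chordal graphs, and the generic slices of a box by a hyperplane $y_1+\dots+y_n=\text{const}$; see Postnikov, Reiner and Williams \cite{PRW}. A group of coordinate permutations preserving the fan acts on $H^*(X_P;\Z)$.

For the permutohedron, work of Procesi \cite{Procesi} and Stanley \cite{Stanley} shows that each rational cohomology group is a permutation representation of $\Sn_n$. Stembridge \cite{Ste92,Ste94} modeled this representation by marked sequences, now called \emph{Stembridge codes}, and asked for a basis of the cohomology that $\Sn_n$ permutes. Liao \cite{Liao} showed that the Feichtner--Yuzvinsky monomials \cite{FY} are such a basis and matched them equivariantly with the codes. He did the same for the stellohedron, whose representation had been computed by Shareshian and Wachs \cite{SW}. Other bases for the permutohedron were found by Cho, Hong and Lee \cite{CHL} and by Lin \cite{Lin}.

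Two extensions are closest to this paper. Angarone, Nathanson and Reiner \cite{ANR} showed that the Feichtner--Yuzvinsky basis is a permutation basis for every matroid with a symmetric building set. For Boolean matroids this covers the nestohedra, whose varieties are iterated blowups of projective spaces. Gui, Qin, Shen and Xiong \cite{GQSX} recently used mirror symmetry to prove that the \emph{ungraded} cohomology of any smooth projective toric variety is a permutation representation of any finite group of symmetries of the fan. In that generality the grading has to be forgotten: the rotation of a hexagon by $60^\circ$ has trace $-1$ on $H^2$.

We obtain graded integral permutation bases for the whole class of simple generalized permutohedra. By a \emph{Young subgroup} we mean a subgroup of $\Sn_n$ generated by transpositions.

\begin{thm}\label{thm:main}
Let $P\subset\R^n$ be a simple generalized permutohedron of dimension $d$, and let $G\le\Sn_n$ preserve its normal fan. Then each $H^{2j}(X_P;\Z)$ has a $\Z$-basis permuted by $G$, and the bases for $j$ and $d-j$ are isomorphic $G$-sets. If $G$ is a Young subgroup, then so is the stabilizer of every basis element.
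\end{thm}

Our results fall into three parts. In the first part we move the facets of $P$ inward at the same speed. This is the polytope form of the toric minimal model program \cite{Pasquier,GW}, which usually creates singularities. Here it does not, because the facets through a point always form a cross-free family of sets. That the shrunken polytopes remain generalized permutohedra is a case of Fujishige's theorem on crossing submodular functions \cite{Fujishige}. We also show that, without losing the symmetry, all changes that occur at the same time and place can be made independent of one another.

In the second part we construct the basis. The effect of a single flip on cohomology is well known; see McMullen \cite{McMullen} and Lee, Lin and Wang \cite{LLW}. We need an integral version for many overlapping flips at once, compatible with a group that permutes them, and we obtain it from polynomial division. The result is an explicit recursion, Theorem \ref{thm:basis}. For the permutohedron and the stellohedron it returns Liao's monomials.

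In the third part we test the hypotheses. The strongest statement one might hope for is that the intersection cohomology of every generalized permutohedron is a permutation representation in each degree. We disprove it. We also show that the theorem extends neither to all smooth polytopes with coordinate symmetries nor to non-projective coarsenings of the braid fan.

Section \ref{sec:background} collects background. Sections \ref{sec:shrink}, \ref{sec:basis} and \ref{sec:limits} contain the three parts, in this order.

\section{Background on generalized permutohedra and cross-free families}\label{sec:background}

Let $E$ be a set of size $n$. For $S\subseteq E$ and $y\in\R^E$, write $e_S=\sum_{i\in S}e_i$ and $y(S)=\sum_{i\in S}y_i$. The lattices
\[
N=\Z^E/\Z e_E,\qquad M=\{m\in\Z^E: m(E)=0\}
\]
are dual to each other.

\subsection{Generalized permutohedra and their cohomology}
Every generalized permutohedron in $\R^E$ is uniquely a product $P_1\times\dots\times P_r$, where $E=E_1\sqcup\dots\sqcup E_r$ and $P_l\subset\R^{E_l}$ is a generalized permutohedron of dimension $|E_l|-1$ \cite{Fujishige}.

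Suppose that $P$ is simple of dimension $n-1$. At a vertex, the $n-1$ edge directions $e_i-e_j$ are linearly independent, so they form a spanning tree on $E$. The outer normals of the facets through the vertex are then vectors $e_S$, one for each edge of the tree, where $S$ is one side of that edge. They form a basis of $N$.

For a simplicial complex $K$, let $\Z[K]$ be its Stanley--Reisner ring; this is zero if $K$ has no faces at all. We use the following description of cohomology \cite[\S10]{Danilov}. If $\Sigma$ is a smooth complete fan with underlying complex $K$ and primitive ray generators $v$, then
\begin{equation}\label{eq:danilov}
H^*(X_\Sigma;\Z)=\Z[K]\Big/\Big(\sum_v\langle m,v\rangle x_v : m\text{ in the dual lattice}\Big),
\end{equation}
where each $x_v$ lies in $H^2$. Symmetries of the fan act by permuting the variables.

\subsection{Cross-free families}
Two subsets $S,T$ of $E$ \emph{cross} if the four sets $S\cap T$, $S\setminus T$, $T\setminus S$ and $E\setminus(S\cup T)$ are all nonempty. A family $\T$ of nonempty proper subsets is \emph{cross-free} if no two of its members cross. For example, the sets $S$ that occur at a vertex of a simple generalized permutohedron form a cross-free family.

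By a theorem of Edmonds and Giles \cite{EG}, every cross-free family $\T$ has a \emph{tree}. This is a directed tree whose edges are labeled bijectively by $\T$, with a map $\pi$ from $E$ to its nodes, such that each $S\in\T$ is the set of elements mapped to the head side of the edge $S$.

A node is \emph{empty} if it is not in the image of $\pi$. Empty nodes have degree at least two. Deleting a node $p$ splits the tree into components, and the subsets of $E$ mapped to these components are the \emph{branches} of $p$. The label of an edge leaving $p$ is a branch, and the label of an edge entering $p$ is the complement of a branch. Let $\mathrm{out}(p)$ and $\mathrm{in}(p)$ be the sets of these labels. If $p$ is empty, its branches partition $E$, so
\begin{equation}\label{eq:node}
\sum_{S\in\mathrm{out}(p)}e_S-\sum_{S\in\mathrm{in}(p)}e_S=\bigl(1-|\mathrm{in}(p)|\bigr)e_E .
\end{equation}

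\begin{lem}\label{lem:tree}
The vectors $e_S$, $S\in\T$, generate the saturated sublattice of $N$ formed by the vectors that are constant on the fibers of $\pi$. The relations \eqref{eq:node}, one for each empty node, are a basis of the linear relations among them in $N$.
\end{lem}

\begin{proof}
The indicator functions of the head sides of the edges are a basis of the integer functions on the nodes modulo constants. The map $\Z^{\T}\to N$ is thereby identified with pullback along $\pi$. Its image is as stated. Its kernel has as a basis the indicator functions of the empty nodes, and these give \eqref{eq:node} up to sign.
\end{proof}

\section{Shrinking a simple generalized permutohedron}\label{sec:shrink}

In this section and in Sections \ref{sec:rem} and \ref{sec:wall}, $P\subset\R^E$ is a simple generalized permutohedron of dimension $n-1\ge1$, invariant under a group $G$ of permutations of $E$.

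\subsection{The polytopes \texorpdfstring{$P_s$}{Ps}}
Put $f(S)=\max_{y\in P}y(S)$, and let $\F$ be the family of sets $S$ for which $e_S$ is the outer normal of a facet. For $s\ge0$ define
\[
P_s=\{y\in\R^E: y(E)=f(E),\ \ y(S)\le f(S)-s\text{ for all }S\in\F\}.
\]
Thus $P_0=P$, and $P_s$ is empty for large $s$. A set $S\in\F$ is \emph{tight} at $y\in P_s$ if its inequality is an equality. Let $K_s$ be the simplicial complex of subfamilies of $\F$ that are tight at a common point of $P_s$.

\begin{lem}\label{lem:crossfree}
Every face of $K_s$ is cross-free.
\end{lem}

\begin{proof}
Let $y\in P_s$. Then $y+s(e_i-e_j)\in P$ for all $i,j$. Hence $y(U)\le f(U)-s$ for \emph{every} nonempty proper subset $U$ of $E$. If $S,T\in\F$ cross and are tight at $y$, then
\[
f(S)+f(T)-2s=y(S\cap T)+y(S\cup T)\le f(S\cap T)+f(S\cup T)-2s .
\]
The vectors $e_{S\cap T}$ and $e_{S\cup T}$ lie in a common cone of the braid fan, so some vertex $z$ of $P$ maximizes both. Then
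\[
z(S)+z(T)=f(S\cap T)+f(S\cup T)\ge f(S)+f(T).
\]
So $z$ lies on the facets $S$ and $T$. This is impossible, since the facets at a vertex of $P$ are cross-free.
\end{proof}

Call $P$ \emph{generic} if, for every $s\ge0$, every tree of every face of $K_s$ has the following two properties: no empty node has equal indegree and outdegree, and no two empty nodes are adjacent. This can be achieved without breaking the symmetry.

\begin{lem}\label{lem:generic}
There is a generic $G$-invariant polytope with the same normal fan as $P$.
\end{lem}

\begin{proof}
Replace $f(S)$ by $f(S)+\delta_{|S|}$ for $S\in\F\cup\{E\}$. For small $\delta\in\R^n$ the new polytope is $G$-invariant and has the same normal fan, because $P$ is simple. Suppose that a family is tight at time $s$ for the new polytope, and let $p$ be an empty node of one of its trees. By \eqref{eq:node},
\begin{equation}\label{eq:time}
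\bigl(|\mathrm{out}(p)|-|\mathrm{in}(p)|\bigr)s=\ell_p+\text{(terms independent of $\delta_1,\dots,\delta_{n-1}$)},
\end{equation}
where $\ell_p=\sum_{S\in\mathrm{out}(p)}\delta_{|S|}-\sum_{S\in\mathrm{in}(p)}\delta_{|S|}$. Each member of $\mathrm{out}(p)$ is a proper subset of each member of $\mathrm{in}(p)$. So there is no cancellation in $\ell_p$, and its positive coefficients occur at smaller indices than its negative ones. In particular $\ell_p\ne0$.

We claim that $\ell_p$ and $\ell_q$ are linearly independent if $p,q$ are empty nodes joined by an edge $S$ from $p$ to $q$. Otherwise they are proportional, and the coefficient of $\delta_{|S|}$ shows that the factor is negative. By the order of the signs, $\mathrm{in}(p)$ and $\mathrm{out}(q)$ are then empty, and the same sizes occur in $\mathrm{out}(p)$ and in $\mathrm{in}(q)$. For any $A\in\mathrm{out}(p)$ and $T\in\mathrm{in}(q)$ other than $S$ we have $A\subseteq E\setminus S\subseteq T$ and $A\ne T$, so $|A|<|T|$. Since the same sizes occur at both nodes, this forces $|A|=|S|$ and $|T|=|S|$, a contradiction.

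After eliminating $s$ from \eqref{eq:time}, each failure of genericity therefore confines $\delta$ to an affine hyperplane. There are finitely many trees, so we can avoid all these hyperplanes.
\end{proof}

\subsection{Walls and their centers}
From now on $P$ is generic. A \emph{circuit at time $s$} is a face $c$ of $K_s$ for which the vectors $e_S$, $S\in c$, form a minimal dependent set in $N$. By Lemma \ref{lem:tree}, the circuits contained in a face are the sets of edges at the empty nodes of its tree. Hence:
\begin{itemize}
\item[(C1)] Distinct circuits contained in a common face of $K_s$ are disjoint.
\end{itemize}
Each circuit splits uniquely as $c=c^+\sqcup c^-$, where
\[
\sum_{S\in c^+}e_S=\sum_{S\in c^-}e_S\ \text{ in }N,\qquad a_c:=|c^+|>b_c:=|c^-|\ge0 .
\]
Put $\lambda_S(y)=f(S)-s-y(S)$. On the hyperplane $y(E)=f(E)$ we have
\begin{equation}\label{eq:slack}
\sum_{S\in c^+}\lambda_S(y)=\sum_{S\in c^-}\lambda_S(y),
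\end{equation}
because the difference is constant and vanishes where $c$ is tight. Since all $\lambda_S\ge0$ on $P_s$, this gives:
\begin{itemize}
\item[(C2)] A maximal face of $K_s$ that contains $c^+$ or $c^-$ contains $c$.
\end{itemize}

We call $s$ a \emph{wall} if there is a circuit at time $s$. As $a_c\ne b_c$, equation \eqref{eq:slack} shows that a given family is a circuit at only one time. So there are finitely many walls, and $0$ is not one of them.

Fix $s$ and a small $\eps>0$. A set $I$ of circuits at time $s$ is \emph{compatible} if its union $\bar I$ is a face of $K_s$. It is \emph{admissible} if it is compatible and includes every circuit with $b_c=0$. For compatible $I$, let $\st I$ and $\lk I$ be the star and the link of $\bar I$ in $K_s$, and define
\begin{align*}
P_I&=\{y: y(E)=f(E),\ \lambda_S(y)=0\text{ for }S\in\bar I,\ \lambda_S(y)\ge\eps\text{ for }S\in\F\setminus\bar I\},\\
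K_I&=\{\U\in\lk I: c^-\not\subseteq\U\text{ for all circuits }c\notin I\},\\
M_I&=\{m\in M: m(S)=0\text{ for }S\in\bar I\}.
\end{align*}
In particular $P_\emptyset=P_{s+\eps}$. For $m\in M$, put $\theta_m=\sum_{S\in\F}m(S)x_S$.

\begin{lem}\label{lem:center}
For sufficiently small $\eps>0$ the following hold.
\begin{enumerate}
\item If $s>0$, then $K_{s-\eps}$ consists of the faces of $K_s$ that contain no $c^+$.
\item The families of inequalities that are simultaneously tight on $P_I$ are the faces of $K_I$. In particular, $P_I$ is nonempty if and only if $I$ is admissible.
\item If $I$ is admissible, then $P_I$ is a simple generalized permutohedron of dimension $n-1-\sum_{c\in I}(a_c+b_c-1)$, and
\[
H^*(X_{P_I};\Z)=\Z[K_I]/(\theta_m:m\in M_I).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(2) By compactness, a family $\U$ that is tight on $P_I$ for arbitrarily small $\eps$ lies in $\lk I$. Suppose it contains $c^-$ for some $c\notin I$. Then $c$ is disjoint from $\bar I$ by (C1) and (C2), and \eqref{eq:slack} gives $b_c\eps\ge a_c\eps$, which is false.

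Conversely, let $\U\in K_I$. Choose $y\in P_s$ whose family $\T$ of tight sets contains $\U\cup\bar I$. For each circuit $c\subseteq\T$ not in $I$, choose $S_c\in c^-\setminus\U$. Prescribe $\lambda_S=0$ on $\bar I$, $\lambda_{S_c}=(a_c-b_c+1)\eps$, and $\lambda_S=\eps$ on the rest of $\T$. These values satisfy \eqref{eq:slack} for every circuit in $\T$. By Lemma \ref{lem:tree} there are no other relations, so the values are attained at a point within distance $O(\eps)$ of $y$. This point lies in $P_I$, and $\U$ is tight there.

(1) The proof is the same, with the inequalities $\lambda_S\ge-\eps$. If $c^+$ were tight, \eqref{eq:slack} would give $-a_c\eps\ge-b_c\eps$. For the converse, choose $S_c\in c^+\setminus\U$ and prescribe $\lambda_{S_c}=(a_c-b_c-1)\eps$ and $\lambda_S=-\eps$ on the rest of $\T$.

(3) For $\U\in K_I$, the only circuits in $\U\cup\bar I$ are those of $I$. By Lemma \ref{lem:tree}, the vectors $e_S$, $S\in\U$, therefore give part of a basis of the lattice dual to $M_I$. So $P_I$ is simple of dimension $\operatorname{rank}M_I$, its facets correspond to the vertices of $K_I$, and \eqref{eq:danilov} applies. By the same lemma, the direction of each face is a space $\{y: y(\pi^{-1}(p))=0\text{ for all nodes }p\}$. Such a space is spanned by vectors $e_i-e_j$, so $P_I$ is a generalized permutohedron.
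\end{proof}

When $s$ is not a wall, the lemma shows that $K_s$ is locally constant. So between consecutive walls the $P_s$ are simple generalized permutohedra with a fixed normal fan, and after the last wall they are empty.

\section{Codes and a basis for \texorpdfstring{$H^*(X_P)$}{H*(XP)}}\label{sec:basis}

\subsection{Remainders}\label{sec:rem}
Fix a wall $s$ and write $K=K_s$. Let $R$ be the subring of $\Z[x_S:S\in\F]$ generated by the $\theta_m$. For a circuit $c$ put
\[
\partial_c=\sum_{S\in c^+}\frac{\partial}{\partial x_S}-\sum_{S\in c^-}\frac{\partial}{\partial x_S},\qquad x^{c^\pm}=\prod_{S\in c^\pm}x_S .
\]
Then $\partial_c\theta_m=0$. For any $S\in c^+$, the ring $\Z[x_S:S\in\F]$ is a polynomial ring in $x_S$ over $\ker\partial_c$. We call the degree in this variable the \emph{$c$-degree}; it does not depend on $S$. The monomials $x^{c^+}$ and $x^{c^-}$ have $c$-degrees $a_c$ and $b_c$, with leading coefficients $\pm1$. So we can divide by them with a unique remainder. Taking remainders is linear over $\ker\partial_c$, which contains all variables outside $c$.

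Define additive maps $\rho_c^+,\rho_c^-:\Z[K]\to\Z[K]$ on a monomial $\mu$ with support $\U\in K$ by
\[
\rho_c^\pm(\mu)=\begin{cases}
\text{the remainder of $\mu$ on division by $x^{c^\pm}$}&\text{if }\U\cup c\in K,\\
\mu&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:rho}
The map $\rho_c^\pm$ is an $R$-linear projection whose kernel is the ideal $(x^{c^\pm})$. We have $\im\rho_c^-\subseteq\im\rho_c^+$, and maps belonging to different circuits commute.
\end{lem}

\begin{proof}
An element of $\Z[K]$ is determined by its restrictions to the polynomial rings $\Z[x_S:S\in\T]$ of the maximal faces $\T$. If $c\subseteq\T$, then $\rho_c^\pm$ restricts to the remainder map. If $c\not\subseteq\T$, then $x^{c^\pm}$ restricts to zero by (C2), so $\rho_c^\pm$ restricts to the identity. It follows that $\rho_c^\pm$ is an $R$-linear projection that kills $(x^{c^\pm})$, and that $\rho_c^+\rho_c^-=\rho_c^-$. The image of $1-\rho_c^\pm$ lies in $(x^{c^\pm})$ by definition. Finally, different circuits in $\T$ involve disjoint variables by (C1), so their maps commute.
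\end{proof}

We also need a linear form attached to each circuit. A circuit $c$ is the set of edges at an empty node, so it has branches, which partition $E$ and depend only on $c$. If $|c|\ge3$, the edge leading to a branch $A$ is outgoing exactly when $A\in c$. If $|c|=2$, then $c=\{A,E\setminus A\}$, and we make the same statement true by reversing both edges and exchanging their labels if necessary.

If $c^-=\{S\}$, put $\xi_c=x_S$. Otherwise choose $i\in E$, let $A$ be the branch of $c$ containing $i$, and put
\begin{equation}\label{eq:xi}
\xi_c=\sum_{S:\ i\in E\setminus S\subsetneq A}x_S-\sum_{S:\ i\in S\subsetneq A}x_S+
\begin{cases}-x_A&\text{if }A\in c,\\ x_{E\setminus A}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:xi}
In $\Z[\st\{c\}]$, a change of $i$ changes $\xi_c$ by some $\theta_m$. Moreover $\partial_c\xi_c=\pm1$, and $\partial_{c'}\xi_c=0$ for every circuit $c'\ne c$ with $c\cup c'\in K$.
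\end{lem}

\begin{proof}
For $b_c=1$ this follows from (C1). Otherwise restrict to a face $\T\supseteq c$. Introduce a variable $u_p$ for each node of its tree, and substitute $x_S=u_{\mathrm{head}(S)}-u_{\mathrm{tail}(S)}$; this is injective. Identify the circuits in $\T$ with the empty nodes. Then $\partial_{c'}=\pm\partial/\partial u_{c'}$ and $\theta_{e_i-e_j}=u_{\pi(i)}-u_{\pi(j)}$. Since the neighbors of $c$ are not empty, the terms of \eqref{eq:xi} that survive are exactly the edges of the path from $c$ to $\pi(i)$. Their sum is $u_c-u_{\pi(i)}$. All claims follow.
\end{proof}

\subsection{Crossing a wall}\label{sec:wall}
A \emph{marking} of a compatible set $I$ is a tuple of integers $k=(k_c)_{c\in I}$ with $b_c\le k_c<a_c$. Put $|k|=\sum_ck_c$ and
\[
x_{I,k}=\prod_{c\in I}x^{c^-}\xi_c^{\,k_c-b_c},\qquad \rho_I=\prod_{c\notin I}\rho_c^- .
\]

\begin{prop}\label{prop:wall}
Let $I$ be admissible and $k$ a marking. For a polynomial $p$ in the variables $x_S$, $S\notin\bar I$, let $\Psi_{I,k}(p)$ be the image of $\rho_I(x_{I,k}\,p)$ under $\Z[K]\to\Z[K_{s-\eps}]$. This induces a map
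\[
\Psi_{I,k}:H^{2j}(X_{P_I};\Z)\longrightarrow H^{2j+2|k|}(X_{P_{s-\eps}};\Z).
\]
The sum of these maps over all admissible $I$ and all markings $k$ is an isomorphism onto $H^*(X_{P_{s-\eps}};\Z)$. For $g\in G$ we have $g\Psi_{I,k}(p)=\Psi_{gI,gk}(gp)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rho}, $\prod_c\rho_c^+$ is a projection onto $W=\bigcap_c\im\rho_c^+$, and its kernel is the ideal generated by all $x^{c^+}$. So Lemma \ref{lem:center}(1) shows that $W\to\Z[K_{s-\eps}]$ is an isomorphism of $R$-modules. The commuting projections $\rho_c^-$ preserve $W$ and split it into their joint eigenspaces:
\[
W=\bigoplus_I\rho_I(U_I),\qquad U_I=\bigcap_{c\in I}\bigl(\ker\rho_c^-\cap\im\rho_c^+\bigr).
\]
Here $I$ runs over all sets of circuits at time $s$. We determine each summand.

The ideal $\bigcap_{c\in I}(x^{c^-})$ is spanned by monomials. By (C2) it is zero unless $I$ is compatible. In that case, by (C1) and (C2), multiplication by $\prod_{c\in I}x^{c^-}$ identifies $\Z[\st I]$ with this ideal. Let $L$ be the lattice of linear forms in the $x_S$, $S\in\bar I$, that are killed by $\partial_c$ for all $c\in I$, and put
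\[
B=\Z[\lk I]\otimes\operatorname{Sym}L\subseteq\Z[\st I].
\]
By Lemma \ref{lem:xi}, $\Z[\st I]$ is a polynomial ring over $B$ in the $\xi_c$, $c\in I$, and the degree in $\xi_c$ is the $c$-degree. An element of the ideal is fixed by $\rho_c^+$ exactly when its $c$-degree is less than $a_c$. Therefore
\[
U_I=\bigoplus_k x_{I,k}B .
\]

The projections $\rho_c^-$ with $c\notin I$ preserve $U_I$. So the kernel of $\rho_I$ on $U_I$ is the sum of the submodules $U_I\cap(x^{c^-})$, $c\notin I$. By (C1) and (C2), each such $x^{c^-}$ is either zero in $\Z[\st I]$ or a monomial of $\Z[\lk I]$. Hence $U_I\cap(x^{c^-})=\bigoplus_kx_{I,k}\,x^{c^-}B$, and we get an isomorphism of $R$-modules
\[
\bigoplus_k\Z[K_I]\otimes\operatorname{Sym}L\ \longrightarrow\ \rho_I(U_I),\qquad (p_k)\longmapsto\sum_k\rho_I(x_{I,k}p_k).
\]
Both sides vanish unless $I$ is admissible.

Now divide by the $\theta_m$. By Lemma \ref{lem:tree}, the map $M\to L$ sending $m$ to $\sum_{S\in\bar I}m(S)x_S$ is surjective, and its kernel is $M_I$. So the relations $\theta_m=0$ eliminate the factor $\operatorname{Sym}L$ and leave $\Z[K_I]/(\theta_m:m\in M_I)$. By Lemma \ref{lem:center}(3) this is $H^*(X_{P_I};\Z)$. The quotient of $W$ is $H^*(X_{P_{s-\eps}};\Z)$, which proves the first two claims.

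The only choice in the definition of $\Psi_{I,k}$ is that of the elements $i$ in \eqref{eq:xi}. By Lemma \ref{lem:xi}, another choice changes $x_{I,k}$ by an element of the ideal of $\Z[K]$ generated by the $\theta_m$. Since $\rho_I$ is $R$-linear, $\Psi_{I,k}$ does not change. This gives the equivariance.
\end{proof}

\subsection{Codes and the permutation basis}
Let $P\subset\R^E$ now be any simple generalized permutohedron invariant under $G$. We define a set $\Code(P)$ and, for each code $\omega$, an index $\ind(\omega)$ and a class $x_\omega\in H^{2\ind(\omega)}(X_P;\Z)$. The definition is by induction on $n$.

\begin{defi}\label{def:code}
\begin{enumerate}
\item A point has one code, of index $0$ and class $1$.
\item If $P=P_1\times\dots\times P_r$ as in Section \ref{sec:background}, with $r\ge2$, a code is a tuple of codes of the factors. Indices are added and classes are multiplied.
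\item If $\dim P=n-1\ge1$, make $P$ generic by Lemma \ref{lem:generic}, and let $s_1<s_2<\cdots$ be its walls. A code is a triple $\omega=(I,k,\omega')$, where $I$ is a nonempty admissible set of circuits at some wall $s_l$, $k$ is a marking of $I$, and $\omega'\in\Code(P_I)$. We put
\[
\ind(\omega)=|k|+\ind(\omega'),\qquad x_\omega=\Phi_1\cdots\Phi_{l-1}\Psi_{I,k}(x_{\omega'}),
\]
where $\Phi_j$ is the map $\Psi_{\emptyset,\emptyset}$ at the wall $s_j$.
\end{enumerate}
\end{defi}

In (3) we have $\dim P_I<n-1$, so the factors of $P_I$ have smaller ground sets and the recursion ends. The small perturbations are chosen equivariantly. That is, we treat one factor $P_l$, or one set $I$, in each $G$-orbit, with its stabilizer in place of $G$, and transport the result to the rest of the orbit. Then $G$ acts on $\Code(P)$.

\begin{thm}\label{thm:basis}
The classes $x_\omega$, $\omega\in\Code(P)$, form a $\Z$-basis of $H^*(X_P;\Z)$, and $g\,x_\omega=x_{g\omega}$ for all $g\in G$. If $G$ is a Young subgroup, then so is the stabilizer of every code.
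\end{thm}

\begin{exa}\label{ex:liao}
For the permutohedron, $\F$ consists of all nonempty proper subsets of $E$. For the stellohedron, it consists of the singletons and the proper subsets containing a fixed element $*$. In both cases take $f(S)=-\gamma_{|S|}$ for $S\in\F\cup\{E\}$, where $0=\gamma_1\ll\gamma_2\ll\dots\ll\gamma_n$. In the coordinates $z_i=y_i+s$, the polytope $P_s$ is the simplex $z_i\le0$, $z(E)=ns-\gamma_n$, truncated by $z(F)\le(|F|-1)s-\gamma_{|F|}$.

For $2\le r<n$, the facets $F$ of size $r$ disappear at $s=\gamma_r/(r-1)$. The circuits there have $c^+=\{\{i\}:i\in F\}$ and $c^-=\{F\}$, and no two of them are compatible. The polytope $P_{\{c\}}$ is a permutohedron of the same kind on $E\setminus F$, with facets indexed by the sets $F'\supsetneq F$. At the last wall the simplex collapses; there $c^-=\emptyset$ and $\xi_c$ equals $x_E:=-\sum_{S\ni i}x_S$. For a circuit of size $r+1$ as above, $\partial_c$ kills $x_E$ and every $x_{F'}$ with $|F'|\ge r$ and $F'\ne F$. So no remainder map changes anything, and the basis consists of the monomials
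\[
x_{F_1}^{k_1}\cdots x_{F_\ell}^{k_\ell},\qquad \emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_\ell\subseteq E,\qquad 1\le k_j<|F_j\setminus F_{j-1}|,
\]
with $F_j\in\F\cup\{E\}$. These are the two bases of \cite{Liao}, after deleting $*$ from each set in the second case. The codes are Stembridge codes and Liao's extended codes.
\end{exa}

\begin{exa}
Let $P=\{y\in[0,1]^n: y(E)=\frac n2+\frac14\}$ with $n\ge3$. Then $P_s$ is a slice of $[s,1-s]^n$, and a wall occurs when the hyperplane meets a vertex of this cube. There is one circuit for each subset $B\subset E$ with $b=|B|<n/2$, namely
\[
c^+=\{\{i\}:i\notin B\},\qquad c^-=\{E\setminus\{i\}:i\in B\}.
\]
Each $P_{\{c\}}$ is a point. For $b\ge2$ the wall is a flip and not a blowdown. With $\ch$ the Frobenius characteristic, we obtain
\[
\sum_j\ch H^{2j}(X_P)\,t^j=\sum_{b<n/2}h_bh_{n-b}\,(t^b+t^{b+1}+\dots+t^{n-b-1}).
\]
\end{exa}

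\begin{proof}[Proof of Theorem \ref{thm:basis}]
We use induction on $n$. In case (2) of Definition \ref{def:code}, the first statement is the K\"unneth formula. In case (3), apply Proposition \ref{prop:wall} at $s_1$, then to the summand $I=\emptyset$ at $s_2$, and so on. After the last wall the polytope is empty, so
\[
H^*(X_P;\Z)=\bigoplus_l\ \bigoplus_{I\ne\emptyset}\ \bigoplus_k\ \Phi_1\cdots\Phi_{l-1}\Psi_{I,k}\bigl(H^*(X_{P_I};\Z)\bigr),
\]
where $I$ is admissible at $s_l$. All the maps are injective and compatible with $G$, so the first statement follows by induction.

Now let $G$ be a Young subgroup. In case (2), a transposition in $G$ either acts within one block $E_l$ or exchanges two blocks of size one. So $G$ is a product of Young subgroups of the larger blocks and of the union of the singleton blocks, and the claim follows by induction.

In case (3), we use that the stabilizer in $G$ of a vector of $\R^E$ is a Young subgroup, and that intersections of Young subgroups are Young subgroups. At the barycenter of $P_I$, viewed as a point of $P_{s_l}$, the tight family is exactly $\bar I$. So the stabilizer $G_I$ of $I$ is the stabilizer of this point, and it is a Young subgroup. By induction, so is the stabilizer of $\omega'$ in $G_I$. It remains to treat the stabilizer of $k$ in $G_I$.

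For $c\in I$, let $D_c$ be the union of the branches of $c$ of size at most $n/2$. We claim that the vectors $e_{D_c}\in\R^E$ are linearly independent. Root the tree of $\bar I$ at a node with no branch larger than $n/2$, choosing an empty one if possible. Two empty nodes cannot both have this property, because their branches toward each other cover $E$ and overlap in the elements of a nonempty node between them. It follows that $D_c$ is the set of elements mapped to descendants of $c$. A child of $c$ is nonempty, and its elements lie in $D_{c'}$ only when $c'$ is $c$ or an ancestor of $c$. This proves the claim. The stabilizer of $k$ in $G_I$ is therefore the stabilizer of the vector $\sum_ck_ce_{D_c}$, which is a Young subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Minkowski sum $\sum_{g\in G}gP$ is $G$-invariant and has the same normal fan as $P$, so Theorem \ref{thm:basis} applies. By Lemma \ref{lem:center}(3), the numbers $a_c+b_c-1$, taken over all circuits that occur in the recursive description of a code, add up to $d$. Replacing every mark $k_c$ by $a_c+b_c-1-k_c$ is therefore a $G$-equivariant involution that exchanges the codes of index $j$ and $d-j$.
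\end{proof}

\begin{cor}
The $h$-polynomial of a simple generalized permutohedron $P$ is $\sum_{\omega\in\Code(P)}t^{\ind(\omega)}$. If the symmetric group of a set of coordinates preserves the normal fan of $P$, then each $\ch H^{2j}(X_P)$ is a nonnegative integer combination of complete homogeneous symmetric functions $h_\lambda$.
\end{cor}

\section{Limits of the theorem}\label{sec:limits}

\subsection{Non-simple generalized permutohedra}
For a non-simple polytope the $h$-vector is replaced by the Betti numbers of intersection cohomology, so it is natural to ask for Theorem \ref{thm:main} with $IH^*$ in place of $H^*$.

\begin{prop}
There is a generalized permutohedron $P\subset\R^{10}$, invariant under $\Sn_4\times\Sn_6$, such that a $6$-cycle has trace $-1$ on $IH^{12}(X_P;\Q)$. In particular, this space is not a permutation representation.
\end{prop}

\begin{proof}
Let $E=F\sqcup C$ with $|F|=4$ and $|C|=6$. Let $\Delta_{r,S}$ be the convex hull of the vectors $e_T$ with $T\subseteq S$ and $|T|=r$, let $\Pi_F$ be the permutohedron on $F$, and put
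\[
P=\Pi_F+\sum_{i\in C}\bigl(\Delta_{1,F\cup\{i\}}+\Delta_{3,F\cup\{i\}}\bigr).
\]
This has dimension $9$. For $u\in N\otimes\R$, let $u_{(1)}\ge\dots\ge u_{(4)}$ be the coordinates of $u$ on $F$ in decreasing order. The cone of the normal fan that contains $u$ in its relative interior is determined by the weak order of these four coordinates and by the signs of $u_i-u_{(1)}$ and $u_i-u_{(3)}$, $i\in C$.

Let $g$ be a $6$-cycle on $C$. The intersection cohomology of a projective toric variety is pure, of Tate type and concentrated in even degrees. The same holds for its stalks, and the cohomology sheaves are constant along torus orbits \cite{DL,Fieseler}. Summing over the orbits that $g$ preserves gives
\[
\sum_j\tr(g\mid IH^{2j})\,t^j=\sum_{\sigma=g\sigma}\det(t-g\mid\sigma^\perp)\,G_\sigma(t),
\]
where $G_\sigma$ is the graded trace of $g$ on the stalk at the distinguished point of the orbit. Here $G_\sigma=1$ if $\sigma$ is simplicial, and $\deg G_\sigma<\frac12\dim\sigma$ if $\sigma\ne0$.

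In a $g$-stable cone, all $i\in C$ have the same signs. If neither sign is zero, then $\dim\sigma\ge6$. The term of $\sigma$ then has degree less than $9-\frac12\dim\sigma\le6$. The remaining stable cones have $u_i=u_{(1)}$ for all $i\in C$, or $u_i=u_{(3)}$ for all $i\in C$. They are simplicial, and each contributes $(t^6-1)(t-1)^{3-\dim\sigma}$. They form two copies of the braid fan on $F$, glued where $u_{(1)}=u_{(3)}$, that is, along the origin and four rays. The braid fan has $1,14,36,24$ cones of dimensions $0,1,2,3$, so the union has $1,24,72,48$. The coefficient of $t^6$ is $-1+24-72+48=-1$.
\end{proof}

\subsection{Other smooth symmetric polytopes}

\begin{prop}
There is a smooth projective fan in $N=\Z^8/\Z(1,\dots,1)$, invariant under a permutation $g$ of the coordinates, such that $g$ has trace $-1$ on $H^2$.
\end{prop}

\begin{proof}
Seven of the coordinate vectors, say $e_0,e_1,\dots,e_6$, form a basis of $N$. Let $g$ permute $e_1,\dots,e_6$ cyclically. Map $N$ onto $\Z[\zeta]$, with $\zeta$ a primitive sixth root of unity, by $e_0\mapsto0$ and $e_i\mapsto\zeta^i$. The five vectors
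\[
v_j=e_0+e_j+e_{j+3}\quad(j=1,2,3),\qquad w_j=e_0+e_j+e_{j+2}+e_{j+4}\quad(j=1,2)
\]
are a basis of the kernel. Indeed $\sum v_j-\sum w_j=e_0$, and $1+z^3$ and $1+z^2+z^4$ generate the ideal $(1-z+z^2)$ of $\Z[z]$. Take the fan whose maximal cones are spanned by two cyclically consecutive vectors among $e_1,\dots,e_6$ and one vector from each pair $\pm v_j$, $\pm w_j$. Its variety is a fiber product of five toric $\mathbb{P}^1$-bundles over the del Pezzo surface of degree six, so it is smooth and projective. The element $g$ preserves the fan, fixes no ray, and has trace $1$ on $N$. By \eqref{eq:danilov} its trace on $H^2$ is $-1$.
\end{proof}

\subsection{Non-projective fans}
The next example is the fan of a Bier sphere; see \cite{JTZ} for such fans.

\begin{prop}
There is a smooth complete fan coarsening the braid fan on seven elements, invariant under $G=GL_3(\mathbb{F}_2)\le\Sn_7$, such that $H^6(X;\Z)$ has no basis permuted by $G$.
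\end{prop}

\begin{proof}
Let $E$ be the Fano plane. Of any two complementary subsets of $E$, exactly one contains a line. For disjoint $A,B\subset E$, neither containing a line, take the cone spanned by the $e_i$, $i\in A$, and the $-e_i$, $i\in B$. For each $u\in\R^E$ there is exactly one real number $z$ such that neither $\{i:u_i>z\}$ nor $\{i:u_i<z\}$ contains a line. So these cones form a complete fan coarsening the braid fan. It is smooth because $A\cup B\ne E$.

By \eqref{eq:danilov}, the cohomology is the quotient of $\Z[r,x_i:i\in E]$ by the elements $x_i(x_i+r)$ and, for each line $L$, by $\prod_{i\in L}x_i$ and $\prod_{i\in L}(x_i+r)$. Let $\Lambda$ be the set of lines, and let $\Theta$ be the set of all other subsets of size at most three. In degree three we get an exact sequence
\[
0\to\Z\Lambda\to\Z\Theta\to H^6(X;\Z)\to0,
\]
in which a line is sent to the sum of its proper subsets.

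Suppose $H^6(X;\Z)\cong\Z\Omega$ for a $G$-set $\Omega$. Extensions of permutation lattices split, by Shapiro's lemma, so $\Z\Theta\cong\Z\Omega\oplus\Z\Lambda$. By Conlon's theorem \cite[\S81]{CR}, two $G$-sets with isomorphic permutation lattices have equally many fixed points under any subgroup $H$ that is cyclic modulo a normal $p$-subgroup. So $|\Omega^H|=|\Theta^H|-|\Lambda^H|$ for such $H$. Let $A_4$ and $A_4'$ be the alternating subgroups of the stabilizers of a line and of a point. The groups $C_7$, $C_3$, $A_4$, $A_4'$ have orbits of sizes $(7)$, $(1,3,3)$, $(3,4)$, $(1,6)$ on $E$. They therefore fix $1,2,0,2$ elements of $\Omega$, respectively.

The fixed point of $C_7$ is fixed by the normalizer of $C_7$, a maximal subgroup of order $21$. It is not fixed by $G$, since $A_4$ has no fixed point. So its orbit has size $8$, and this orbit contains both fixed points of any subgroup of order three. It then contains the fixed points of $A_4'$. This is impossible, because $12$ does not divide $21$.
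\end{proof}

\section{Further work}
Our basis is given by a recursion, and it depends on the facet constants $f(S)$ and not only on the normal fan. We do not know a closed formula for it in general, such as the one in Example \ref{ex:liao}. It would also be interesting to find a common extension of Theorem \ref{thm:main} and the result of \cite{ANR}, for fans that are supported on the Bergman fan of a matroid and contained in the normal fan of a simple generalized permutohedron.

\end{document}
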